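\documentclass[12pt]{article}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\title{Isotropic correlation tensors that force an ergodic random field to be Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\geq2$ we construct Cantor sets of wavenumbers with the following property: an ergodic random field with isotropic correlations, whose radial spectral measure is non-atomic and carried by the set, is Gaussian. The corresponding correlation tensors are uniformly dense among the isotropic correlation tensors that vanish at infinity. Apart from zero, none of them belongs to an ergodic elastic medium. We also prove that an ergodic monochromatic wave with isotropic correlations is Gaussian if and only if its linear statistics have equivalent moments.
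\end{abstract}

\tableofcontents

\section{Introduction}

A random field that describes the stiffness of a heterogeneous solid has to meet two requirements: (1)~its values are positive-definite, and (2)~it is ergodic. The first is the stability of the material. The second allows one to measure correlations on a single large specimen, and it underlies the existence of deterministic effective moduli.

Malyarenko and Ostoja-Starzewski \cite{MOS} described the two-point correlation tensors of homogeneous and isotropic random fields in each elasticity class. Their aim was to fit such a tensor to data and then simulate a medium that has it. Their fields take values in a linear space. They pointed out that the description under requirement~(1) was unknown, even for scalar fields.

Requirement~(1) alone restricts only the size of the correlations, because a small multiple of any tensor in their list is realised by a random plane wave. Requirement~(2) alone is met by a Gaussian field as soon as the correlations vanish at infinity. One might therefore expect that weak fluctuations can always satisfy both.

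In this paper we show that this fails on a dense set. For the correlation tensors we construct, the Gaussian field is the \emph{only} ergodic realisation, so that no ergodic realisation is positive, whatever its mean. Nothing is assumed about moments of order higher than two, about mixing, or about rotation invariance of the law.

The proof rests on a dichotomy for ergodic fields whose spectrum is a thin union of spheres. Either the field is Gaussian, or it has a nontrivial component that displays only polynomially many patterns on a large ball. A suitable choice of the radii excludes the second alternative. For a single sphere, a moment condition excludes it, and this gives a characterisation of Berry's random wave.

\section{The formulation of the problem}\label{sec:problem}

Let $d\geq2$ and let $\mathsf{V}$ be a finite-dimensional Euclidean space. We consider mean-square continuous second-order random fields $\mathsf{C}\colon\R^d\to\mathsf{V}$. A field is \emph{homogeneous} if its law is invariant under the translations $T_xf=f(\cdot+x)$. It is \emph{ergodic} if, in addition, every invariant event has probability $0$ or $1$. Its two-point correlation tensor is
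\[
\mathsf{B}(x)=\E[(\mathsf{C}(0)-\E\mathsf{C}(0))\otimes(\mathsf{C}(x)-\E\mathsf{C}(x))]
=\int\mathrm{e}^{\mathrm{i}p\cdot x}\,\mathrm{d}F(p).
\]
We call $\tr F$ the \emph{spectral measure}. Given an orthogonal representation of $\mathrm{O}(d)$ in $\mathsf{V}$, the tensor $\mathsf{B}$ is \emph{isotropic} if $\mathsf{B}(gx)=(g\otimes g)\mathsf{B}(x)$ for all $g\in\mathrm{O}(d)$. In that case the spectral measure is
\[
\sigma_\Phi=\int\sigma_\lambda\,\mathrm{d}\Phi(\lambda),
\]
where $\sigma_\lambda$ is the uniform probability on the sphere $|p|=\lambda$, and $\Phi$ is the \emph{radial spectral measure}. For scalar fields on $\R^3$ this is Schoenberg's formula \cite{Sch}
\begin{equation}\label{eq:sch}
\mathsf{B}(x)=\int_0^\infty\frac{\sin\lambda|x|}{\lambda|x|}\,\mathrm{d}\Phi(\lambda).
\end{equation}

In elasticity, $d=3$ and $\mathsf{V}$ is the space $\mathsf{S}^2(\mathsf{S}^2(\R^3))$ of symmetric operators on strains, or its subspace of isotropic tensors. An \emph{elastic medium} is a homogeneous field whose values are nonnegative operators. The problem is to \textbf{decide whether an isotropic correlation tensor can determine the law of a centred ergodic field, and so exclude all ergodic elastic media}.

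Several related results are known. Emery and Lantu\'ejoul \cite{EL} characterised, by an infinite system of inequalities, the second moments of fields with values in a given closed set. Their criterion does not involve ergodicity. Guilleminot and Soize \cite{GS} built particular elastic media by transforming Gaussian fields.

Foia\c{s} and Str\u{a}til\u{a} \cite{FS} proved that an ergodic sequence with a continuous spectral measure on a Kronecker set is Gaussian; see \cite{LPT} for consequences. Parreau \cite{Par} extended this to independent Helson sets in the duals of locally compact abelian groups. These are the results closest to ours. They use the absence of additive relations in the spectrum and, as noted in \cite{Par}, give no mixing example. They cannot apply to $\sigma_\Phi$. Indeed, if $\Phi(\{0\})=0$, then every set of full measure contains three distinct points with zero sum, and the Fourier transform of $\sigma_\Phi$ tends to zero.

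\begin{remark}
The Gaussian field with spectral measure $\sigma_1$ is Berry's random wave \cite{Berry}, the conjectured local limit of eigenfunctions on negatively curved manifolds \cite{ABL}. On regular trees, Backhausz and Szegedy \cite{BS} used entropy inequalities to show that the eigenvector processes arising from random regular graphs are Gaussian. We make no assumption on entropy.
\end{remark}

\section{A general result}\label{sec:general}

This section has three parts. We first show that a conditional covariance with no large eigenvalue is non-random. It follows, by the martingale central limit theorem, that a non-Gaussian field cannot be exhausted by removing small pieces with such covariances. Finally, we show that a field from which no further piece can be removed has few patterns. The outcome is Theorem~\ref{th:0}.

\subsection{Notation}

Let $B_R$ be the ball of radius $R$ about the origin. Put $(f,g)_R=\avg_{B_R}f\overline g$ and $\|f\|_R^2=(f,f)_R$. In each dimension fix a radial, strictly positive Schwartz probability density $\chi$ whose Fourier transform is supported in $B_1$. Its dilation to scale $R$, again of integral one, is $\chi_R$. Put $\Sigma(\Lambda)=\{\,p\colon|p|\in\Lambda\,\}$.

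Fix $A>1$. A family $\mathcal{L}$ of compact subsets of $[1/A,A]$ is \emph{sparse} if for every $\varepsilon>0$ there is $\delta>0$ such that, for any four points of a member of $\mathcal{L}$,
\[
0<|\lambda-\lambda'|\leq\delta\quad\text{and}\quad
\varepsilon\leq\frac{|\mu-\mu'|}{|\lambda-\lambda'|}\leq\frac1\varepsilon
\quad\text{imply}\quad|\lambda-\mu|\leq\varepsilon .
\]
In words, small differences of a given order of magnitude occur at one place only.

Throughout this section, $\mathcal{L}$ is sparse, $\Lambda\in\mathcal{L}$, and $\Phi$ is a probability on $\Lambda$. We assume that
\begin{equation}\label{eq:cases}
\text{either $\Phi$ has no atoms, or $\mathcal{L}=\{\Lambda\}$ and $\Lambda$ is finite.}
\end{equation}
Steinhaus's theorem, applied to two separated portions of $\Lambda$, shows that $\Lambda$ is Lebesgue null. Hence $\sigma_\Phi$ vanishes on the sets
\begin{equation}\label{eq:null}
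\Sigma(\Lambda)+q\quad(q\neq0),\qquad\{\,p\colon|p_V|=\mathrm{const}\,\}\quad(0\neq V\neq\R^d),
\end{equation}
where $p_V$ is the orthogonal projection of $p$ to a subspace $V$.

A \emph{wave} is a centred real homogeneous field whose spectral measure is at most $\sigma_\Phi$. Its realisations lie in the Hilbert space $\mathsf{H}$ of real functions with spectrum in $\overline{B_{2A}}$ and $\int f^2(1+|x|)^{-d-2}<\infty$. Point evaluations are continuous on $\mathsf{H}$. The sets
\begin{equation}\label{eq:compact}
\Bigl\{\,f\in\mathsf{H}\colon\int f^2(1+|x|)^{-d-1}\leq M\,\Bigr\}
\end{equation}
are compact, since their members have locally bounded derivatives and uniformly small tails.

\subsection{An operator estimate}

A \emph{Mikhlin multiplier} on $\R^k$ with constant $M$ is a function $m$ with $|\partial^\alpha m(\zeta)|\leq M|\zeta|^{-|\alpha|}$ for $|\alpha|\leq k+2$. We use the theorem of Parcet \cite[Theorem~A]{Parcet}: if $\mathcal{N}$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, then
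\begin{equation}\label{eq:parcet}
(\mathrm{d}z\otimes\tau)\{|m(D)F|>s\}\leq C_kM\|F\|_1/s,\qquad F\in L^1(\R^k;L^1(\mathcal{N})).
\end{equation}

Let $\R^k$ act continuously on a compact metric space $Y$. Let $(\pi,U)$ be a covariant representation of $(C(Y),\R^k)$ in a separable Hilbert space $\mathcal{H}=\int^\oplus\mathcal{H}_y\,\mathrm{d}\mu(y)$, where $\pi$ acts by multiplication. The commutant $\mathcal{M}$ of $\pi$ consists of the decomposable operators and has the trace $\tau=\int\tr\,\mathrm{d}\mu$. The group acts isometrically on the predual $L^1(\mathcal{M})$, and it preserves positivity and bounds on the rank in the fibres.

For $\xi\in\mathcal{H}$, let $\rho_\xi(z)\in L^1(\mathcal{M})$ be the field of rank one operators $(U_z\xi)(y)\otimes(U_z\xi)(y)^*$. Put
\[
N_R(\xi)^2=\int\Bigl\|\avg_{z\in B_R}\rho_\xi(z)(y)\Bigr\|\,\mathrm{d}\mu(y),
\]
with the operator norm under the integral. Then $N_R$ is a seminorm and $N_R(\xi)\leq\|\xi\|$.

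\begin{lemma}\label{le:operator}
Let $S_1,\dots,S_n\subset\R^k$ be compact. Suppose that for some $\kappa\in(0,1)$ and all small $\zeta$,
\begin{equation}\label{eq:elliptic}
\max_i\dist(\zeta,S_i-S_i)\geq\kappa|\zeta|.
\end{equation}
There are $\varepsilon,r_0>0$, depending only on these sets, with the following property. Let $\xi_i$ be unit vectors with spectra in $S_i$, and suppose that for some $r\geq r_0$,
\begin{equation}\label{eq:pure}
\|\chi_r*(\rho_{\xi_i}-\rho_{\xi_1})(0)\|_1\leq\varepsilon,\qquad1\leq i\leq n.
\end{equation}
Then
\begin{itemize}
\item[\emph{(a)}] $\liminf_{R\to\infty}N_R(\xi_1)>0$;
\item[\emph{(b)}] the probability measure $\tr(\chi_r*\rho_{\xi_1})(0)\,\mathrm{d}\mu$ differs from each of its translates by at most $1/2$ in norm.
\end{itemize}
\end{lemma}

The proof uses positivity to turn a weak type bound into an $L^1$ bound. In the commutative setting this idea appears in De Philippis and Rindler \cite{DPR}.

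\begin{proof}
Cover a punctured neighbourhood of $0$ by balls $B(\zeta,\kappa|\zeta|/4)$ with bounded overlap, and group a partition of unity according to \eqref{eq:elliptic}. This gives Mikhlin multipliers $m_i$ whose sum is $1$ near $0$, with $m_i(\zeta)=0$ when $\dist(\zeta,S_i-S_i)<\kappa|\zeta|/2$. Fix a real even Schwartz function $\psi$ with $\hat\psi=1$ on $B_{3/\kappa}$, and let $\psi_R=R^{-k}\psi(\cdot/R)$.

Put $f_i=\chi_r*\rho_{\xi_i}$ and $F_i=\chi_Rf_i$. Then $F_i\geq0$, $\|F_i\|_1=1$ and $\|F_i-F_1\|_1\leq\varepsilon$. The spectrum of $F_i$ lies within $1/R$ of $(S_i-S_i)\cap\overline{B_{1/r}}$. Hence, for $r$ and $R$ large, $m_i(1-\hat\psi_R)$ annihilates $F_i$, and
\begin{equation}\label{eq:e}
e:=F_1-\psi_R*F_1=\sum_i[m_i(1-\hat\psi_R)](D)(F_1-F_i).
\end{equation}
The Mikhlin constants of these multipliers do not depend on $R$.

Put $\bar\rho=\int F_1\,\mathrm{d}z$, so that $\pm\psi_R*F_1\leq CR^{-k}\bar\rho$. Let $P_j$ be the spectral projection of $\bar\rho$ for $[2^j,2^{j+1})$. Define
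\[
\mathcal{N}=\bigoplus_{j\in\mathbb{Z}}P_j\mathcal{M}P_j,\qquad
\tau'=\sum_j2^j\tau(P_j\,\cdot\,),\qquad
\Pi G=\sum_j2^{-j}P_jGP_j .
\]
Then $\tau'(1)\leq1$ and $\Pi\bar\rho\leq2$. The map $\Pi$ is a positive contraction from $L^1(\tau)$ to $L^1(\tau')$. It preserves the trace of operators supported under $\bar\rho$, such as $F_1(z)$.

Since $\Pi F_1\geq0$, the negative part of $\Pi e$ is at most $CR^{-k}$. Apply \eqref{eq:parcet} to the image of \eqref{eq:e} under $\Pi$, at the level $sR^{-k}$. We obtain
\[
\int_{B_{LR}}\tau'((\Pi e)_-)\,\mathrm{d}z\leq C(L^ks+\varepsilon/s).
\]
Outside $B_{LR}$, the $L^1$ norms of $F_1$ and $\psi_R*F_1$ tend to zero as $L\to\infty$, uniformly in $R$. Moreover $\int\tau'(\Pi e)\,\mathrm{d}z=0$, so the positive and negative parts have equal norms. Choose $L$, then $s$, then $\varepsilon$ so that
\begin{equation}\label{eq:L1}
\|\Pi e\|_1\leq\tfrac18,\qquad\int_{|z|>LR}\|\psi_R*F_1\|_1\,\mathrm{d}z\leq\tfrac18 .
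\end{equation}

(a) Choose $0\leq f'\leq f_1(0)$ with $\tau(f')\geq1/2$ and with rank at most $n_0<\infty$ in every fibre. Let $f'(z)\leq f_1(z)$ be its translates, and let $q(z)$ be the support of $\Pi f'(z)$. Each block of $q(z)$ has rank at most $n_0$. Summing a geometric series gives $\tau'(q(z))\leq2n_0\int\|\bar\rho(y)\|\,\mathrm{d}\mu$. By \eqref{eq:L1},
\[
\frac12\leq\int\tau'(q\,\Pi F_1)\,\mathrm{d}z\leq\frac14+CL^kn_0\int\|\bar\rho(y)\|\,\mathrm{d}\mu(y).
\]
So the last integral is bounded below independently of $R$. Now $\bar\rho$ is the average of $\rho_{\xi_1}$ against $\chi_R*\chi_r$. Up to an arbitrarily small mass, this density is bounded by a constant multiple of the uniform density on $B_{L'R}$, with $L'$ fixed. This proves (a).

(b) The derivation of \eqref{eq:L1} applies equally to $\Pi G=\tr G/\tr\bar\rho$, with the commutative algebra $L^\infty(\tr\bar\rho\,\mathrm{d}\mu)$. It gives $\|\tr e\|_1\leq1/8$. Put $h=\tr f_1$. The norm $\|h(z+z')-h(z)\|_1$ does not depend on $z$. Integrating it against $\chi_R$, we get
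\[
\|h(z')-h(0)\|_1\leq\tfrac14+\|T_{z'}\psi_R-\psi_R\|_1+\|T_{z'}\chi_R-\chi_R\|_1 .
\]
Let $R\to\infty$.
\end{proof}

\subsection{Conditional covariances}

For a kernel $K$, let $\|K\|_R$ be the norm of the integral operator it defines on $L^2(B_R)$ with normalised measure.

\begin{lemma}\label{le:kernel}
Let $w$ be a wave defined on a standard probability space $\Omega$ with a measure-preserving action of $\R^d$. Let $\mathfrak{G}$ be an invariant $\sigma$-field on which the action is ergodic, and let $K(x,x')=\E[w(x)w(x')\mid\mathfrak{G}]$. If $\liminf_{R\to\infty}\E\|K\|_R=0$, then $K$ is non-random.
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition.} Realise the factor $\mathfrak{G}$ as a continuous action on a compact metric space $(Y,\PP)$. We get a covariant representation in $\mathcal{H}=L^2(\Omega)$. The vector $v=w(0)$ satisfies $N_R(v)^2=\E\|K\|_R$.

Decompose the representation into a direct integral of irreducible ones \cite[Theorem~8.5.2]{Dix}, say $\mathcal{H}=\int^\oplus\mathcal{H}_s\,\mathrm{d}s$ and $v=\int^\oplus v_s\,\mathrm{d}s$. Let $\nu_s$ be the spectral measure of $v_s$, so that $\int\nu_s\,\mathrm{d}s\leq\sigma_\Phi$. Let $\mu_s$ be the measure class on $Y$ of the $s$th representation. It is ergodic, and for almost all $s$ it is carried by the $\PP$-generic points. Therefore:
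\begin{itemize}
\item[$(*)$] if an invariant probability is absolutely continuous with respect to $\mu_s$, then it equals $\PP$, and $\mu_s$ is equivalent to $\PP$.
\end{itemize}
Steps 2--5 show that $\nu_s$ is purely atomic for almost all $s$.

\emph{Step 2: the sets $S_i$.} Suppose that the continuous part $\nu_s^c$ is nonzero. We choose a restriction $\nu'$ of it. In both cases below, $q+V$ with $q\perp V$ denotes the affine hull of the support of $\nu'$. Note that $V\neq0$.
\begin{itemize}
\item If $\nu_s^c$ charges a sphere $|p|=\lambda$, let $\nu'$ be its restriction to that sphere. Put $Q=\lambda^2-|q|^2$, $\nu'_1=\nu'_2=\nu'$ and $\Lambda_1=\Lambda_2=\{0\}$.
\item Otherwise, let $\nu'$ be a nonzero restriction of $\nu_s^c$ to a shell $\Sigma(I)$, with the interval $I$ chosen to minimise $\dim V$. Choose disjoint closed intervals $I_1,I_2\subset I$ with rational ends, for which the restrictions $\nu'_1,\nu'_2$ are nonzero. By minimality, their supports have the same affine hull $q+V$. Put $Q=-|q|^2$ and $\Lambda_b=\{\,\lambda^2\colon\lambda\in\Lambda\cap I_b\,\}$ for $b=1,2$.
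\end{itemize}
In both cases $|p_V|^2-Q\in\Lambda_b$ on the support of $\nu'_b$. Let $V\times\R$ act in $\mathcal{H}_s$ by $\mathrm{e}^{\mathrm{i}tQ}U_x$, with $t$ acting trivially on $Y$.

For each $b$, take $\dim V+1$ affinely independent points in the projection to $V$ of the support of $\nu'_b$. For a small rational $\delta$, approximate them within $\delta/2$ by points $p_i$ of a fixed countable dense subset of $V$. Put
\[
S_i=\{\,(p,Q')\in V\times\R\colon|p-p_i|\leq\delta,\ |p|^2-Q'\in\Lambda_b\,\}.
\]
Let $\xi_{i,s}$ be the normalised spectral component of $v_s$ that corresponds to the restriction of $\nu'_b$ to $|p_V-p_i|\leq\delta$. Its spectrum lies in $S_i$.

We check \eqref{eq:elliptic}. For $\zeta=(\eta,\omega)$ put $\ell_i(\zeta)=2p_i\cdot\eta-\omega$. By affine independence, each of the two families contains an $i$ with $|\ell_i(\zeta)|\geq\gamma|\zeta|$, where $\gamma>0$ does not depend on small $\delta$. Take $\delta\leq\gamma/20$. If $\zeta'\in S_i-S_i$, then $\ell_i(\zeta')$ is within $2\delta|\zeta'|$ of $\Lambda_b-\Lambda_b$. Thus, for $\kappa$ small, a failure of \eqref{eq:elliptic} at $\zeta\neq0$ forces both $\Lambda_1$ and $\Lambda_2$ to have a difference in $[\gamma|\zeta|/2,C|\zeta|]$. In the first case this is impossible. In the second it contradicts sparseness when $\zeta$ is small.

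\emph{Step 3: $\mu_s$ is equivalent to $\PP$.} By irreducibility, only the scalars in $\mathcal{M}$ are fixed by $\R^d$. By the Hahn--Banach theorem, every element of $L^1(\mathcal{M})$ of trace zero is therefore a limit of sums of differences between an element and a translate of it. So its averages over large regions tend to zero in norm. The elements $\rho_{\xi_{i,s}}(0)$ are invariant under $V^\perp$ and under $t$. Hence the left side of \eqref{eq:pure} tends to zero as $r\to\infty$.

Lemma~\ref{le:operator}(b) gives a probability $h\ll\mu_s$ within $1/2$ of all its translates by $V$. It is invariant under $V^\perp$, so the same holds for all translates by $\R^d$. In the unitary representation on square roots of densities, the orbit of $\sqrt h$ stays within $1/\sqrt2$ of the unit vector $\sqrt h$. The element of least norm in its closed convex hull is nonzero and fixed, and its square is an invariant measure. By $(*)$ we may take $\mu_s=\PP$.

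\emph{Step 4: only countably many $V$ occur.} Put $\xi=\xi_{1,s}$. The fibrewise inner products $\langle U_x\xi,U_{x'}\xi\rangle_y$ are functions in $L^1(\PP)$, invariant under $V^\perp$. Suppose that they are all invariant under a subspace $W$. For $z\in W$, the map $\pi(f)U_x\xi\mapsto\pi(f)U_{x+z}\xi$ extends to a unitary operator that commutes with the representation, and so is a scalar. Then $\xi$ is an eigenvector of $W$, and so is every vector with the same property of its inner products. Apply this argument to the component of $v_s$ that corresponds to all of $\nu'$, whose inner products are also invariant under $V^\perp$. It shows that if every $V^\perp$-invariant function on $Y$ is $W$-invariant, then $W\subset V^\perp$.

Let $\varsigma$ be the maximal spectral type of $(Y,\PP)$. We have shown that $V$ is spanned by the support of $\varsigma|_V$. By induction on dimension, $\varsigma$ is a countable sum of measures $\varsigma_j$, where $\varsigma_j$ is carried by a subspace $V_j$ and charges no proper subspace of $V_j$. So $V$ is a finite sum of spaces $V_j$.

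\emph{Step 5: grouping the components.} Suppose that $\nu_s^c\neq0$ on a set of positive measure, and make the above choices measurably in $s$. On a smaller set of positive measure, the following data are constant: the case in Step~2, the space $V$, the sets $S_i$, and an integer $r\geq r_0$ for which \eqref{eq:pure} holds with $\varepsilon/2$.

Let $G_s(y)$ be the Gram operator on $L^2(\chi_r)\otimes\mathbb{C}^n$ of the vectors $(U_z\xi_{i,s})(y)$, where $z\in V\times\R$. The left side of \eqref{eq:pure} equals
\[
\int\|G_s^{1/2}J_iG_s^{1/2}\|_1\,\mathrm{d}\PP,
\]
where $J_i$ is the difference of the $i$th and the first coordinate projections. By the Powers--St\o rmer inequality $\|G^{1/2}-G'^{1/2}\|_2^2\leq\|G-G'\|_1$, this is a continuous function of $G_s$ in a separable $L^1$ space. Choose a set $Z$ of finite positive measure on which the $G_s$ lie in a sufficiently small ball about one of them. The vectors
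\[
\xi_i=|Z|^{-1/2}\int_Z^\oplus\xi_{i,s}\,\mathrm{d}s
\]
have the Gram operator $\avg_ZG_s$, so they satisfy \eqref{eq:pure}. Here $Q$ is now the operator of multiplication by $Q_s$. By Lemma~\ref{le:operator}(a), $\liminf N_R(\xi_1)>0$ for the group $V\times\R$. We show that this is impossible.

Let $V=\R^d$. Averaging in $t$ is an average of unitary conjugations in each fibre, so $\liminf N_R(\xi_1)>0$ for the group $\R^d$ as well. Fix a sequence of radii along which $N_R(v)\to0$. The vectors with $N_R\to0$ along it form a closed subspace, invariant under all $U_x$ and under bounded functions of $s$. This subspace contains $\xi_1$, a contradiction.

Let $V\neq\R^d$. The function $Q_s$ takes no value on a subset of $Z$ of positive measure, by \eqref{eq:null} for $V$ or $V^\perp$. So in almost every fibre the vector $\xi_1(y)$ has continuous spectrum for $Q$. By Wiener's lemma, $\avg_{|t|\leq R}\rho_{\xi_1}(0,t)(y)\to0$ in operator norm. Dominated convergence and averaging in $x$ give $N_R(\xi_1)\to0$, again a contradiction.

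\emph{Step 6: atoms.} Let $\xi$ be a unit eigenvector of $U$ in $\mathcal{H}_s$. The probability $\|\xi(y)\|^2\,\mathrm{d}\mu_s$ is invariant, so it is $\PP$ by $(*)$. By irreducibility, $\xi$ is cyclic for $\pi$. Hence, if $\nu_s$ has two atoms $p\neq p'$, the fibrewise inner product of the two eigenvectors is a nonzero eigenfunction on $(Y,\PP)$ with eigenvalue $p-p'$. There are countably many eigenvalues. So all such $\nu_s$ are carried by one countable union of sets $\Sigma(\Lambda)+q$ with $q\neq0$. By \eqref{eq:null}, these $s$ form a null set.

Thus almost every nonzero $v_s$ is an eigenvector, with some eigenvalue $p_s$. Then $K(x,x')=\int\mathrm{e}^{\mathrm{i}p_s\cdot(x-x')}\|v_s\|^2\,\mathrm{d}s$, which is non-random.
\end{proof}

\subsection{Chains of small steps}

A \emph{step} from an ergodic wave $a$ to an ergodic wave $b$ is a homogeneous coupling of the two in which $\E[a(x)\mid b]=b(x)$ and the conditional covariance of $a$ given $b$ is non-random. Its \emph{size} is $\E(a(0)-b(0))^2$. A \emph{chain} $a_0,\dots,a_n$ is a sequence of steps, coupled as a Markov chain.

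\begin{lemma}\label{le:clt}
Let $u$ be an ergodic wave such that $u(0)$ is not Gaussian. There is $c_0>0$ such that every chain that starts at $u$, and has steps of size at most $c_0$, ends at a wave of variance at least $c_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of chains in which both the largest size and the final variance tend to zero. In each chain put
\[
D_j=a_j-a_{j+1},\qquad v_j=\E D_j(0)^2,\qquad\mathfrak{F}_j=\sigma(a_j,\dots,a_n).
\]
Then $a_j=\E[u\mid\mathfrak{F}_j]$, and the spectral measures $\nu_j$ of the $D_j$ have sum at most $\sigma_\Phi$. The variables $\sum_jD_j(x)^2$ are uniformly integrable over all chains and all $x$. To see this, split $u(x)$ into a bounded part and a part small in $L^2$, and apply Burkholder's inequality to the first.

We claim that $\max_j|D_j(0)|\to0$ in probability. Together with uniform integrability this gives the Lindeberg condition. The conditional variances are non-random, so the martingale central limit theorem \cite[Corollary~3.1]{HH} then shows that $u(0)$ is Gaussian, a contradiction.

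We first consider averages over balls. Put $M_j=\E[\|u\|_r^2\mid\mathfrak{F}_j]-\E u(0)^2$. By the ergodic theorem and Doob's inequality, $\max_j|M_j|\to0$ in probability as $r\to\infty$, uniformly over chains. Since the conditional covariances are non-random,
\[
M_j-M_{j+1}=\|D_j\|_r^2+2(a_{j+1},D_j)_r-v_j .
\]
With $e_p(x)=\mathrm{e}^{\mathrm{i}p\cdot x}$ we also have
\[
\sum_j\E(a_{j+1},D_j)_r^2=\sum_j\int\E|(a_{j+1},e_p)_r|^2\,\mathrm{d}\nu_j(p)\leq\sup_p\E|(u,e_p)_r|^2 .
\]
The right side tends to zero as $r\to\infty$, because $\sigma_\Phi$ has no atoms. So $\max_j\|D_j\|_r$ is small in probability for large $r$ and small sizes. Uniform integrability now gives, for every $\tau>0$,
\begin{equation}\label{eq:nojump}
\lim_{r\to\infty}\limsup\sum_j\PP(\|D_j\|_r>\tau)=0,
\end{equation}
where the upper limit is along the sequence of chains.

The measures $\sum_j\operatorname{law}(D_j)$ give bounded integral to the functional in \eqref{eq:compact}. So a subsequence converges to a $\sigma$-finite invariant measure $\mathfrak{L}$ on $\mathsf{H}\setminus\{0\}$, when tested on bounded continuous functions that vanish near $0$. By lower semicontinuity, the spectral measure of $f(0)$ in $L^2(\mathfrak{L})$ is at most $\sigma_\Phi$. By \eqref{eq:nojump}, $\mathfrak{L}(\|f\|_r>\tau)\to0$ as $r\to\infty$. The ergodic theorem then shows that $\mathfrak{L}$ has no invariant set of finite positive measure.

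It follows that the Poisson process $\{f_i\}$ with intensity $\mathfrak{L}$ is ergodic; see \cite{Roy}. Attach independent signs and put $w=\sum\pm f_i$. This is a wave, and its conditional covariance given the Poisson process is $K(x,x')=\sum f_i(x)f_i(x')$. The mean ergodic theorem in $L^2(\mathfrak{L})$ gives
\[
\avg_{x\in B_R}\E|K(0,x)|\leq\avg_{x\in B_R}\int|f(0)f(x)|\,\mathrm{d}\mathfrak{L}\to0 .
\]
Split $B_R$ according to whether $K(x,x)\leq M$. On the first part, the Hilbert--Schmidt norm of $K$ tends to zero in mean. On the second, the expected trace is small for large $M$. Hence $\E\|K\|_R\to0$.

By Lemma~\ref{le:kernel}, the compound Poisson variable $\sum f_i(0)^2$ is constant. So $f(0)=0$ for $\mathfrak{L}$-almost every $f$, and $\sum_j\PP(|D_j(0)|\geq\tau)\to0$. This proves the claim along the subsequence, which suffices.
\end{proof}

\subsection{Counting patterns}

Fix a sequence $F_1,F_2,\dots$ of continuous functions on $\mathsf{H}$ that consists of
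\begin{itemize}
\item $F_1(f)=f(0)^2$;
\item a convergence-determining family of bounded functions;
\item for each closed interval $I\subset(0,\infty)$ with rational ends, one function $(\varphi_I(D)f)(0)^2$. Here $0\leq\varphi_I\leq1$ is smooth and radial, equals $1$ on $\Sigma(I)$, and vanishes at distance more than $|I|$ from it.
\end{itemize}
Given an ergodic wave $a$, call $f\in\mathsf{H}$ \emph{$n$-typical beyond} $R_0\geq1$ if
\[
\Bigl|\avg_{x\in B_R}F_i(T_xf)-\E F_i(a)\Bigr|\leq\frac1n\qquad\text{for }i\leq n\text{ and }R\geq R_0 .
\]

\begin{lemma}\label{le:cover}
Suppose that no step from the ergodic wave $a$ has size in $[c/100,c]$. Then there is $N$ with the following \emph{covering property}. Let $R\geq NR_0$ and $\Lambda'\in\mathcal{L}$. Consider a set of functions that are $N$-typical beyond $R_0$, have spectra within $1/R$ of $\Sigma(\Lambda')$, and satisfy $\|f-f'\|_R^2\leq c$ pairwise. This set is a union of $N$ sets, in each of which $\|f-f'\|_{4R}^2\leq c$ pairwise.
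\end{lemma}

\begin{proof}
\emph{Step 1: an exchangeable limit.} Suppose that the property fails for every $N=n$. Then there are $R_0$, $R\geq nR_0$, $\Lambda'$ and functions $f_1,\dots,f_n$ as in the statement, all depending on $n$, with
\begin{equation}\label{eq:separated}
\|f_i-f_j\|_R^2\leq c,\qquad\|f_i-f_j\|_{4R}^2\geq c/4\qquad(i\neq j).
\end{equation}
Let $X$ have density $\chi$. Since $\chi$ is radial, typicality shows that the law of $T_{RX}f_i$ tends to that of $a$, with convergence of the second moments at each point. In particular, $|(\varphi*f_i)(RX)|^2$ is uniformly integrable for every Schwartz function $\varphi$.

By Ramsey's theorem and a diagonal argument, we may pass to subfamilies for which $(X,T_{RX}f_1,T_{RX}f_2,\dots)$ converges in law to a sequence $(X,A_1,A_2,\dots)$ whose law is unchanged on taking subsequences of the $A_i$. By Ryll-Nardzewski's theorem \cite[Theorem~1.1]{Kal}, the $A_i$ are independent and identically distributed given the $\sigma$-field $\mathfrak{G}$ generated by $X$ and their limiting empirical measure. The limit law is invariant under the action that fixes $X$ and translates all $A_i$. Let $\mathfrak{I}$ be the $\sigma$-field of invariant events.

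\emph{Step 2: averaging.} Let $w=A_1-A_2$, and let $w'$ be either $w$ or $A_3-A_4$. We claim that
\begin{equation}\label{eq:half}
\E[w(0)w'(0)\mid\mathfrak{I}]=g(X)\quad\text{with}\quad g\in H^{1/2}_{\mathrm{loc}}(\R^d).
\end{equation}
This is a form of the velocity averaging lemma of \cite{GLPS}. We write $w,w'$ also for the corresponding differences of the $f_i$.

For $\delta=1/2,1/3,\dots$, take finitely many smooth real functions $\varphi_l$ with supports of diameter at most $\delta$, such that $\sum\varphi_l^2=1$ near $\Sigma([1/A,A])$. Put $s_l=\int\varphi_l^2\,\mathrm{d}\sigma_\Phi$ and $w_l=\varphi_l(D)w$. In the limit system,
\[
\E[w(0)w'(0)\mid\mathfrak{I}]=\sum_l\E[w_l(0)\overline{w'_l(0)}\mid\mathfrak{I}].
\]
The $l$th term has modulus at most $4s_l$, since each $A_i$ is an ergodic wave. Before the limit, define
\[
H(X)=(\chi_r*(ww'))(RX),\qquad G_l(X)=\chi(X)\,(\chi_r*(w_l\overline{w'_l}))(RX).
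\]
Let $r=r_n\to\infty$ slowly enough. By the ergodic theorem and uniform integrability, we have for each $\delta$:
\begin{itemize}
\item $(X,H(X))$ converges in law to $(X,\E[w(0)w'(0)\mid\mathfrak{I}])$;
\item $\chi H-\sum_lG_l\to0$ in $L^1$;
\item $G_l=G'_l+G''_l$, where $|G'_l|\leq4s_l\chi$ and $\|G''_l\|_1\to0$.
\end{itemize}

Let $0\leq m_l\leq1$ equal $1$ on the spectrum of $G_l$, and vanish at those $\eta$ whose distance from it exceeds $\delta|\eta|+1$. We can choose $m_l$ with Mikhlin constant depending only on $\delta$. The spectrum of $G_l$ lies within $1$ of the set of vectors $R(p-p')$, where $p,p'\in\operatorname{supp}\varphi_l$ are within $1/R$ of $\Sigma(\Lambda')$ and $|p-p'|\leq1/r$.

Let $\delta$ be small, and let $\theta_l$ be the direction of a point of $\operatorname{supp}\varphi_l$. If $|\eta|\geq1$ and $m_l(\eta)\neq0$, then
\[
\theta_l\cdot\eta=R(\lambda-\lambda')+O(\delta|\eta|+1)
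\]
for some $\lambda,\lambda'\in\Lambda'$ whose spheres pass within $1/R$ of $\operatorname{supp}\varphi_l$, with $|\lambda-\lambda'|\leq1/r+2/R$. For a suitable constant $C$, the indices $l$ with $m_l(\eta)\neq0$ are therefore of two kinds.
\begin{itemize}
\item Those with $|\theta_l\cdot\eta|\leq C(\delta|\eta|+1)$. Their total weight $\sum s_l$ is $O(\delta+1/|\eta|)$.
\item Those with $\delta|\eta|\leq R|\lambda-\lambda'|\leq C|\eta|$. For large $n$, sparseness places all their supports in one shell of width $O(\delta)$. By \eqref{eq:cases}, either their total weight tends to zero with $\delta$, or there are none.
\end{itemize}
So the total weight is at most $C/(1+|\eta|)+\varepsilon(\delta)$ for all $\eta$, where $\varepsilon(\delta)\to0$. By the Cauchy--Schwarz inequality, $G=\sum_lm_l(D)G'_l$ satisfies
\[
\int\frac{|\hat G(\eta)|^2\,\mathrm{d}\eta}{C/(1+|\eta|)+\varepsilon(\delta)}\leq\sum_{s_l>0}\frac{\|\hat G'_l\|_2^2}{s_l}\leq C'.
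\]
Hence $G$ is the sum of a function bounded in $H^{1/2}$, uniformly in $\delta$, and a function of $L^2$ norm $O(\varepsilon(\delta)^{1/2})$. By the scalar case of \eqref{eq:parcet}, $\chi H-G\to0$ in measure. Since $H$ does not depend on $\delta$, Rellich's theorem shows that a subsequence of $\chi H$ converges locally in measure to a function in $H^{1/2}$. This proves \eqref{eq:half}.

\emph{Step 3: extracting steps.} Let $b=\E[A_1\mid\mathfrak{G}]$, and let $K$ be the conditional covariance of $A_1$ given $\mathfrak{G}$. Take $w'=A_3-A_4$. Then $\E[w(0)w'(0)\mid X]=0$, so $g=0$ in \eqref{eq:half}. Thus $(w,w')_r\to0$ in $L^1$ as $r\to\infty$. Also, $\|w\|_r^2$ converges in $L^1$ to a limit not exceeding $4$.

The conditional second-moment operator of $w$ on $B_r$ is $2K$. Let $K'$ be that of $w\mathbf{1}\{\|w\|_r\leq3\}$. Then $2K-K'\geq0$ has expected trace tending to zero. By conditional independence,
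\[
\E\|K'\|_{\mathrm{HS}}^2\leq9\,\E|(w,w')_r|\to0 .
\]
Hence $\E\|K\|_r\to0$.

Disintegrate over $\mathfrak{I}\cap\mathfrak{G}$. In almost every component, $\mathfrak{G}$ is ergodic, $A_1$ has the law of $a$, and $\liminf\E\|K\|_r=0$. By Lemma~\ref{le:kernel} applied to $A_1-b$, the pair $(A_1,b)$ is a step from $a$. Its size is $g(X)/2$, where $g$ now denotes the function \eqref{eq:half} for $w'=w$.

\emph{Step 4: the contradiction.} By hypothesis, $g$ almost nowhere takes values in $[c/50,2c]$. The indicator of $\{g>2c\}$ is then a Lipschitz function of $g$, so it lies in $H^{1/2}_{\mathrm{loc}}$. An indicator in this space is constant \cite{Brezis}. Thus either $g<c/50$ almost everywhere or $g>2c$ almost everywhere. But \eqref{eq:separated} gives $\avg_{B_1}g\leq c$ and $\avg_{B_4}g\geq c/4$.
\end{proof}

Start at $u$ and take steps with sizes in $[c/100,c]$ for as long as possible. Each step lowers the variance by its size, so the process stops. Lemmas~\ref{le:clt} and~\ref{le:cover} apply to the last wave of the chain, and give the following.

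\setcounter{theorem}{-1}
\begin{theorem}\label{th:0}
Let $u$ be an ergodic wave such that $u(0)$ is not Gaussian. There is $c_0>0$ such that, for every $c\in(0,c_0]$, one can couple $u$ with an ergodic wave $a$ that satisfies $\E[u(x)\mid a]=a(x)$ and $\E a(0)^2\geq c_0$, and has the covering property of Lemma~\emph{\ref{le:cover}} for some $N$.
\end{theorem}

\section{Preliminary calculations}

\subsection{Classes of patterns}

A \emph{class} is a set of the form
\[
\mathcal{C}=\Bigl\{\,f\in\mathsf{H}\colon\Bigl|\avg_{x\in B_R}F_i(T_xf)-q_i\Bigr|\leq\frac1n\ \text{ for }i\leq n,\ R\geq R_0\,\Bigr\},
\]
with positive integers $n,R_0$ and rational $q_i$. Enumerate the classes as $\mathcal{C}_1,\mathcal{C}_2,\dots$. Each is closed and lies in a set \eqref{eq:compact}, so it is compact.

Say that a compact set $\Lambda'\subset[1/A,A]$ \emph{carries} $\mathcal{C}$ if some homogeneous field $f$, with $\E f(0)^2\leq1$ and spectrum in $\Sigma(\Lambda')$, has $\PP(f\in\mathcal{C})\geq1/2$. The laws of such fields are tight and $\mathcal{C}$ is closed. Hence the sets that carry a given class form a closed family in the Hausdorff metric.

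\subsection{The construction of the Cantor set}\label{sec:cantor}

Start from a nonempty finite set $\Lambda_0\subset(1/A,A)$. We perform a sequence of moves, the $i$th of which has a length $\ell_i>0$. The length $\ell_1$ is as small as we please, and less than a tenth of every gap of $\Lambda_0$. We require $\ell_{i+1}\leq\ell_i/(10i)$. Stage $j$ consists of the following moves.
\begin{enumerate}
\item The points present at the start of the stage are split one after another. Each split is a separate move, and replaces a point $\lambda$ by $\lambda$ and $\lambda+\ell_i$.
\item In one further move, the resulting $M_j$ points are shifted by the coordinates of a vector $t\in[0,\ell_i]^{M_j}$. Call the result $\Lambda_j(t)$.
\end{enumerate}
Let $E_j(\mathcal{C})$ be the closed set of those $t$ for which $\Lambda_j(t)$ carries $\mathcal{C}$. Choose $t=t_j$ outside those of the sets $E_j(\mathcal{C}_1),\dots,E_j(\mathcal{C}_j)$ that are Lebesgue null. The set $\Lambda_j(t_j)$ has a Hausdorff neighbourhood in which none of the corresponding classes is carried. Take all later lengths so small that the limit set $\Lambda$ lies in this neighbourhood. Then $\Lambda$ is a Cantor set, and
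\begin{equation}\label{eq:avoid}
\text{if $E_j(\mathcal{C}_k)$ is null for some $j\geq k$, then $\Lambda$ does not carry $\mathcal{C}_k$.}
\end{equation}

Two points that descend from the two halves of the split of length $\ell_i$ are at a distance between $\ell_i/2$ and $2\ell_i$. Both lie within $2\ell_i$ of the point that was split. Since $\ell_{i+1}/\ell_i\to0$, the family $\mathcal{L}$ formed by $\Lambda$ and all the sets $\Lambda_j(t)$ is sparse.

\subsection{Reading the wavenumbers from a pattern}

Fix $j$. As $t$ varies, the points of $\Lambda_j(t)$ move in disjoint intervals. So fixed smooth radial multipliers split any $f\in\mathsf{H}$ with spectrum in $\Sigma(\Lambda_j(t))$ into components $f_1,\dots,f_{M_j}$. If $\sup_{R\geq1}\|f\|_R<\infty$, they satisfy $(\Delta+\lambda_i^2)f_i=0$. Indeed, $(\Delta+\lambda_i^2)f_i$ equals $m(D)f_i$, where $m$ is $\lambda_i^2-|p|^2$ cut off at distance $1/R$ from the sphere. The kernel of $m$ has $L^2$ norm $O(R^{-3/2})$ and decays rapidly outside $B_R$, so $\|m(D)f_i\|_{R'}=O(1/R)$ for $R'\geq R$. We shall need the equation only for realisations of homogeneous fields and their limits, where it holds by the spectral theorem, and we include it in the next definition.

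Fix a class $\mathcal{C}$ whose members have $\|f\|_R^2\leq3$ for $R\geq R_0$. Fix also a partition of $\{1,\dots,M_j\}$ into groups, and numbers $\gamma,R_1>0$. Let $\mathcal{P}$ be the set of pairs $(t,f)$ such that $f\in\mathcal{C}$ has spectrum in $\Sigma(\Lambda_j(t))$, its components satisfy $(\Delta+\lambda_i^2)f_i=0$, and
\begin{equation}\label{eq:groups}
\sum_{i\in G}\|f_i\|_R^2\geq\gamma/2\qquad\text{for every group $G$ and all $R\geq R_1$.}
\end{equation}
The set $\mathcal{P}$ is compact.

\begin{lemma}\label{le:green}
There is $C_1$, depending only on $d$ and $A$, such that the following holds for each $c>0$ and all sufficiently large $R$. Let $(t,f),(t',f')\in\mathcal{P}$, with $\|f-f'\|_R^2\leq c$. Suppose that $t-t'$ equals a constant $s_G$ on each group $G$, with $|s_G|\leq4/R$. Then
\[
\sum_GR|s_G|\leq C_1\sqrt c/\gamma .
\]
\end{lemma}

\begin{proof}
Put $h_i=f_i-f'_i$, so that $(\Delta+\lambda_i'^2)h_i=(\lambda_i'^2-\lambda_i^2)f_i$. Let $\beta\geq0$ be a smooth cut-off at scale $R$, equal to $1$ on $B_{R/4}$ and supported in $B_{R/2}$. Multiply the equation by $\beta f_i$ and integrate by parts:
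\[
(\lambda_i'^2-\lambda_i^2)\int\beta f_i^2=\int h_i\bigl[(\lambda_i'^2-\lambda_i^2)\beta f_i+2\nabla\beta\cdot\nabla f_i+f_i\Delta\beta\bigr].
\]
Therefore
\[
R|t_i-t'_i|\,\|f_i\|_{R/4}^2\leq C\|h_i\|_{R/2}\bigl(\|f_i\|_{R/2}+\|\nabla f_i\|_{R/2}\bigr).
\]
A product of components with different indices has no spectrum in a fixed neighbourhood of zero. Its smooth averages at scale $R$ thus tend to zero, uniformly on $\mathcal{P}$. It follows that, for large $R$,
\[
\sum_i\|h_i\|_{R/2}^2\leq Cc,\qquad\sum_i\bigl(\|f_i\|_{R/2}^2+\|\nabla f_i\|_{R/2}^2\bigr)\leq C.
\]
For the gradient we used that $\nabla f$ is the convolution of $f$ with a fixed Schwartz function. Sum over $i$, and apply the Cauchy--Schwarz inequality and \eqref{eq:groups}.
\end{proof}

\section{The results}\label{sec:results}

\subsection{A continuous radial spectrum}

\begin{theorem}[Isotropic correlations that force the Gaussian law]\label{th:1}
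Let $d\geq2$. Every nonempty finite subset of $(0,\infty)$ is a Hausdorff limit of Cantor sets $\Lambda$ with the following property. If $\Phi$ is any non-atomic finite measure on $\Lambda$, then every ergodic $\mathsf{V}$-valued random field on $\R^d$ whose spectral measure is absolutely continuous with respect to $\sigma_\Phi$ is Gaussian.
\end{theorem}

For instance, for such $\Phi$ the function \eqref{eq:sch} is the covariance of exactly one centred ergodic law on $\R^3$. That law is mixing, since the covariance is $O(1/|x|)$.

\subsection{Elastic media}

\begin{theorem}[Correlation tensors of no ergodic medium]\label{th:2}
Let $d=3$, and let $\mathsf{V}$ be $\mathsf{S}^2(\mathsf{S}^2(\R^3))$ or its subspace of isotropic tensors. Every isotropic correlation tensor that vanishes at infinity is a uniform limit on $\R^3$ of nonzero isotropic correlation tensors $\mathsf{B}$ with the following properties.
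\begin{itemize}
\item[\emph{(a)}] Every ergodic field with correlation tensor $\mathsf{B}$ is Gaussian.
\item[\emph{(b)}] No positive multiple of $\mathsf{B}$ is the correlation tensor of an ergodic elastic medium, whatever its mean.
\item[\emph{(c)}] Let $\mathsf{C}_0$ be an isotropic tensor whose least eigenvalue exceeds $\sqrt{2\tr\mathsf{B}(0)}$. There is a bounded, uniformly positive-definite elastic medium with rotation-invariant law, mean $\mathsf{C}_0$ and correlation tensor $\mathsf{B}$.
\end{itemize}
\end{theorem}

\subsection{Monochromatic waves}

The \emph{linear statistics} of a field are the real linear combinations of its centred components at finitely many points. They have \emph{equivalent moments} if for every $q<\infty$ there is $C_q$ such that $\|\xi\|_{L^q}\leq C_q\|\xi\|_{L^2}$ for all linear statistics $\xi$.

\begin{theorem}[A characterisation of Gaussian waves]\label{th:3}
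Let $d\geq2$. Consider an ergodic $\mathsf{V}$-valued field whose spectral measure is absolutely continuous with respect to the surface measure on finitely many spheres centred at the origin. The field is Gaussian if and only if its linear statistics have equivalent moments.
\end{theorem}

In particular, Berry's wave is the only centred ergodic field on $\R^3$ with covariance $\sin|x|/|x|$ whose normalised linear statistics are uniformly sub-Gaussian.

\section{Proofs of Theorems~\ref{th:1}--\ref{th:3}}

In Theorems~\ref{th:1} and~\ref{th:3} we may assume that the dominating measure is $\sigma_\Phi$ with $\Phi$ a probability. Consider the $L^2$ closure of the linear statistics. The variables whose spectral measure is at most a constant multiple of $\sigma_\Phi$ are dense in it. After scaling, each is the value $u(0)$ of an ergodic wave. It is therefore enough to show that such a $u(0)$ is Gaussian. In both proofs we suppose that it is not, and take $c_0$ from Theorem~\ref{th:0}.

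\begin{proof}[Proof of Theorem~\ref{th:1}]
Take $\Lambda$ and $\mathcal{L}$ from Subsection~\ref{sec:cantor}. Fix an absolute constant $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
2^l\binom{l}{\lfloor2\alpha l\rfloor}4^{2\alpha l}\leq3^l\qquad\text{for all }l\geq1 .
\end{equation}
Choose $c\leq c_0$ with $4C_1\sqrt c/c_0\leq\alpha$. Let $a$ and $N$ be given by Theorem~\ref{th:0}. Choose $l$ with $N(3/4)^l<1$, and put $\gamma=c_0/(4l)$.

Since $\Phi$ has no atoms, $[1/A,A]$ is covered by finitely many intervals $I$ with rational ends and $\int\varphi_I^2\,\mathrm{d}\sigma_\Phi\leq\gamma/2$. By the pointwise ergodic theorem, there is a class $\mathcal{C}$ with $\PP(a\in\mathcal{C})\geq1/2$ whose members are $N$-typical beyond $R_0$ and satisfy
\[
c_0/2\leq\|f\|_R^2\leq3,\qquad\|\varphi_I(D)f\|_R^2\leq\gamma
\]
for these $I$ and all $R\geq R_0$. Thus $\Lambda$ carries $\mathcal{C}$. We show that $E_j(\mathcal{C})$ is null for every $j$, which contradicts \eqref{eq:avoid}.

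Let $t\in E_j(\mathcal{C})$. By the ergodic theorem, the corresponding homogeneous field has a realisation $f\in\mathcal{C}$ whose components solve their Helmholtz equations and have limits $e_i=\lim_R\|f_i\|_R^2$. Components with different indices are asymptotically orthogonal, so $\sum e_i\geq c_0/2=2l\gamma$ and $e_i\leq\gamma$. We can therefore divide the indices into $l$ groups, each with $\sum_{i\in G}e_i\geq\gamma$. Then $(t,f)\in\mathcal{P}$ for this partition and some integer $R_1$.

There are countably many such sets $\mathcal{P}$, and each has a compact projection to the variable $t$. By Fubini's theorem, it suffices to show that this projection meets every plane
\[
\Bigl\{\,t^0+\sum_Gs_G\mathbf{1}_G\colon s\in\R^l\,\Bigr\}
\]
in a set of $l$-dimensional measure zero.

Consider the pairs $(s,f)$ that correspond to points of $\mathcal{P}$ over this plane. Call a set of such pairs a \emph{cell at scale $R$} if all its $s$ lie in a cube of side $1/R$, and $\|f-f'\|_R^2\leq c$ for any two of its functions. By compactness, finitely many cells cover all pairs at a given large scale $R_2$.

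The spectra of the functions in a cell at scale $R\geq R_2$ lie within $1/R$ of a single set $\Sigma(\Lambda_j(t))$. By the covering property, the cell splits into $N$ parts in which $\|f-f'\|_{4R}^2\leq c$. Fix a point $s^0$ of one part. By Lemma~\ref{le:green} at the scale $4R$, every other $s$ of that part satisfies
\[
\sum_G4R\,|s_G-s^0_G|\leq C_1\sqrt c/\gamma\leq\alpha l .
\]
Divide the cube into $4^l$ subcubes of side $1/(4R)$. All but at most $2\alpha l$ coordinates of $s$ differ from those of $s^0$ by less than half of this side. Each such coordinate lies in one of two prescribed intervals of the subdivision. By \eqref{eq:alpha}, the part is covered by at most $3^l$ subcubes.

So a cell at scale $R$ is covered by $3^lN$ cells at scale $4R$. After $k$ repetitions, the admissible $s$ are covered by cubes of total volume $O\bigl((N(3/4)^l)^k\bigr)$. This tends to zero.
\end{proof}

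\begin{proof}[Proof of Theorem~\ref{th:2}]
The element $-I$ acts trivially in $\mathsf{V}$. As in \cite[Section~3]{MOS}, an isotropic correlation tensor therefore has the form
\[
\int\mathsf{B}_{\lambda,f_\lambda}\,\mathrm{d}\Phi(\lambda),\qquad
\mathsf{B}_{\lambda,f}(x)=\int\cos(\lambda\theta\cdot x)f(\theta)\,\mathrm{d}\sigma_1(\theta).
\]
Here $f$ is an equivariant function on the unit sphere whose values are nonnegative symmetric operators on $\mathsf{V}$ of unit trace. These functions form a compact set in a finite-dimensional space of smooth functions. For $\lambda>0$ the tensor $\mathsf{B}_{\lambda,f}$ vanishes at infinity, and it depends continuously on $(\lambda,f)$ in the uniform norm.

If the given tensor vanishes at infinity, then $\Phi(\{0\})=0$. So it is a uniform limit of nonzero finite sums $\sum c_i\mathsf{B}_{\lambda_i,f_i}$ with $c_i,\lambda_i>0$. Take $\Lambda$ from Theorem~\ref{th:1} close to $\{\lambda_i\}$, and non-atomic probabilities $\Phi_i$ on $\Lambda$ concentrated near $\lambda_i$. The tensor
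\[
\mathsf{B}=\sum_ic_i\int\mathsf{B}_{\lambda,f_i}\,\mathrm{d}\Phi_i(\lambda)
\]
is uniformly close to the finite sum. By Theorem~\ref{th:1}, it and its positive multiples satisfy (a).

The support of a nonconstant Gaussian vector contains a line, and the cone of nonnegative operators contains none. This gives (b).

For (c), write the spectral representation of $\mathsf{B}$ as $\mathrm{d}F=f(p)\,\mathrm{d}(\tr F)$. Draw $p$ from the normalised spectral measure. Draw a unit eigenvector $\mathsf{T}$ of $f(p)$ from an orthonormal eigenbasis, with probability equal to its eigenvalue. Apply an independent Haar-distributed element of $\mathrm{O}(3)$ to the pair $(p,\mathsf{T})$. With an independent uniform phase $\phi$, the field
\[
\mathsf{C}(x)=\mathsf{C}_0+\sqrt{2\tr\mathsf{B}(0)}\,\cos(p\cdot x+\phi)\,\mathsf{T}
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
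Gaussian fields have equivalent moments. For the converse, note that the moment inequalities pass to the $L^2$ closure of the linear statistics. Apply Theorem~\ref{th:0} with $\mathcal{L}=\{\Lambda\}$, where $\Lambda$ is the finite set of radii, and with $\sqrt{2c}\leq c_0/4$.

With probability at least $1/2$, the wave $a$ lies in a compact set of functions that have spectrum in $\Sigma(\Lambda)$, are $N$-typical beyond some $R_0$, and satisfy $c_0/2\leq\|f\|_R^2\leq2$ for $R\geq R_0$. Iterate the covering property. For $R=4^kNR_0$, this set is a union of at most $CN^k$ sets in which $\|f-f'\|_R^2\leq c$. Take $\varphi$ in one of them that has outer probability at least $N^{-k}/(2C)$. On that set
\[
(a,\varphi)_R\geq c_0/2-\sqrt{2c}\geq c_0/4 .
\]
By Jensen's inequality,
\[
\E|(u,\varphi)_R|^q\geq\E|(a,\varphi)_R|^q\geq(c_0/4)^qN^{-k}/(2C).
\]

On the other hand, $|\hat\sigma_\Phi(x)|\leq C|x|^{-(d-1)/2}$. Bounding an operator norm by the Hilbert--Schmidt norm, we get
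\[
\E(u,\varphi)_R^2\leq\int|(\varphi,e_p)_R|^2\,\mathrm{d}\sigma_\Phi(p)\leq CR^{-(d-1)/2}\leq C'2^{-k}.
\]
Equivalence of moments gives $N^{-k}=O(2^{-kq/2})$ as $k\to\infty$. This is false once $2^{q/2}>N$.
\end{proof}

\section{Conclusions}

The spectral description in \cite{MOS} lists the correlation tensors that symmetry allows. Theorem~\ref{th:2} shows that, within this list, the tensors of ergodic elastic media with isotropic correlations have empty interior in the uniform norm. No bound on the variance removes the obstruction. Criteria based on the set of values alone, such as those of \cite{EL}, cannot detect it, since the same tensors are realised by non-ergodic media.

The results have two limitations. First, the sets $\Lambda$ are Lebesgue null, and the lengths in their construction come from a compactness argument. We do not describe all tensors that ergodic media do realise, and our theorems put no restriction on spectral densities. Second, we have not removed the moment condition from Theorem~\ref{th:3}. Without it, Theorem~\ref{th:0} still shows that a non-Gaussian ergodic field on $\R^3$ with covariance $\sin|x|/|x|$ would have a component with polynomially many patterns. The counting in the proof of Theorem~\ref{th:1} needs many radii that can be varied independently, so it does not exclude such a component on a single sphere.

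\end{document}
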